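\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\overline{x}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\oK}{\overline{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Small-time central limit theorems for stochastic Volterra integral equations: necessary and sufficient conditions and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

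\begin{document}
\maketitle

\begin{abstract}
\noindent We determine all locally square integrable kernels for which continuous solutions of stochastic Volterra integral equations obey a small-time central limit theorem, and all kernels for which they obey a functional CLT. The drift only has to be bounded near the limiting initial point, and the diffusion coefficient continuous and nonzero at this point. Every limit is a combination of a Riemann-Liouville process and an independent Gaussian noise. A continuous limit is characterized by two scalar conditions on the kernel, and functional convergence by an additional entropy condition. For coefficients of linear growth, we prove a Berry-Esseen bound for the finite-dimensional distributions whose constant does not depend on the kernel and whose order is optimal for every modulus of continuity. We also find the first correction term and apply it to digital calls on the realized variance.
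\end{abstract}
\vspace{0.2cm}
{\small\textbf{Keywords:} stochastic Volterra integral equation; functional central limit theorem; regular variation; majorizing measure; Berry-Esseen bound; volatility derivatives.}

\section{Introduction}

Rough volatility models describe the instantaneous variance of an asset by a stochastic Volterra integral equation (SVIE). In the rough Heston model \cite{ER}, for instance, the variance solves
\begin{equation}\label{eq:heston}
v_t=v_0+\int_0^t\frac{(t-s)^{H-1/2}}{\Gamma(H+\frac12)}\big(\kappa(\overline v-v_s)\dd s+\nu\sqrt{v_s}\dd B_s\big),\qquad t\in\R_+,
\end{equation}
with $H\in(0,1/2)$ and positive parameters. Prices of short-dated options are governed by the fluctuations of $v$ near time zero. We study such fluctuations for the general scalar equation
\begin{equation}\label{eq:SVIE}
X_t=x+\int_0^tK(t-s)\,b(X_s)\dd s+\int_0^tK(t-s)\,\sigma(X_s)\dd B_s,\qquad t\in\R_+,
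\end{equation}
with $x$ close to a point $\ox\in\R$. Our standing hypothesis is the following.

\begin{assumption}\label{ass:main}
The functions $b,\sigma:\R\to\R$ are measurable, $b$ is bounded in a neighbourhood of $\ox$, and $|\sigma|$ is continuous at $\ox$ with $\os:=|\sigma(\ox)|>0$. The kernel belongs to $L^2_{\mathrm{loc}}(\R_+)$ and
\[
V(t):=\int_0^tK(s)^2\dd s>0,\qquad t>0.
\]
\end{assumption}

Positivity of $V$ only ensures that the normalization below is defined. A continuous weak solution is a continuous adapted process $X$, on a filtered probability space with a Brownian motion $B$, such that for each $t$ the integrals in \eqref{eq:SVIE} exist and the equation holds almost surely. Existence results can be found in \cite{ALP,PS}. Uniqueness plays no role here. Given $x_n\to\ox$ and continuous weak solutions $X^{x_n}$ started in $x_n$, we put
\[
U^{(n)}_t=\frac{X^{x_n}_{t/n}-x_n}{\sqrt{V(1/n)}},\qquad t\in\R_+.
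\]

Small-time CLTs for semimartingales were proved in \cite{GKPS}. For SVIEs they are due to Friesen, Gerhold and Wiedermann \cite{FGW}, whose work is our starting point. Their Theorem~2.2 gives convergence of the finite-dimensional distributions of $U^{(n)}$ under three hypotheses. The coefficients are globally H\"older continuous. The kernel satisfies $t^{2\gamma_*}\lesssim V(t)\lesssim t^{2\gamma}$ with $\gamma_*<\min\{\gamma+\frac12,\gamma(1+\chi_\sigma)\}$, where $\chi_\sigma$ is the H\"older exponent of $\sigma$. Finally, there is $\oK\in L^2_{\mathrm{loc}}(\R_+)$ with\footnote{As in \cite{FGW2}, we include the case $s=t$. Example \ref{ex:noise} shows that it cannot be left out.}
\begin{equation}\label{eq:FGW}
\lim_{n\to\infty}\frac1{V(1/n)}\int_0^{s/n}K\big(\tfrac{t-s}n+r\big)K(r)\dd r=\int_0^s\oK(t-s+r)\oK(r)\dd r,\qquad 0<s\le t\le1.
\end{equation}
Their functional CLT \cite[Corollary 2.3]{FGW} needs in addition $\gamma=\gamma_*$ and a matching bound on the increments of $K$. They point out that their argument covers neither Riemann-Liouville kernels with $H>1/2$ nor log-modulated kernels. Time-dependent initial curves were added in \cite{FGW2}. Jacquier, Oumgari, Pirjol and Zhu \cite{JOPZ} proved a CLT for integrated exponentials of Gaussian Volterra processes with regularly varying, locally nonincreasing kernels. In the related small-noise regime, Dung and Hang \cite{DH} obtained the optimal total variation rate for one-dimensional marginals when the coefficients are twice differentiable.

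We replace these sufficient conditions by conditions that are also necessary. Extend $K$ by zero to the negative half-line, and consider the following two properties.
\begin{enumerate}
\item[(K)] There is $H\in(0,\infty)$ such that, as $\eps\downarrow0$,
\[
\frac{V(\eps t)}{V(\eps)}\longrightarrow t^{2H}\quad\text{for all }t>0,\qquad
\frac1{\eps V(\eps)}\Big(\int_0^\eps K(r)\dd r\Big)^2\longrightarrow\frac{2H}{(H+\frac12)^2}.
\]
\item[(E)] With $\mu_\eps(u)=\mathrm{Leb}\big\{h\in[0,1]:\int_0^\eps|K(r)-K(r-\eps h)|^2\dd r\le u^2V(\eps)\big\}$,
\[
\lim_{\rho\downarrow0}\ \limsup_{n\to\infty}\int_0^\rho\sqrt{\log\big(1/\mu_{1/n}(u)\big)}\dd u=0.
\]
\end{enumerate}
Under Assumption \ref{ass:main} alone, the finite-dimensional distributions of $U^{(n)}$ converge to those of a stochastically continuous process if and only if (K) holds (Theorem \ref{thm:fdd}). The limit is then $\os W^H$, where
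\[
W^H_t=\int_0^t\oK_H(t-s)\dd B_s,\qquad \oK_H(t)=\sqrt{2H}\,t^{H-1/2}.
\]
The same theorem lists all discontinuous limits. The functional CLT holds if and only if (K) and (E) hold (Theorem \ref{thm:fclt}). For monotone kernels this amounts to regular variation with index above $-1/2$. For the two classes left open in \cite{FGW}, we obtain convergence in H\"older spaces (Corollary \ref{cor:regular}).

We then turn to the speed of convergence. Suppose that the coefficients grow at most linearly and that $\sigma$ has modulus of continuity $\omega$ at the initial point. Theorem \ref{thm:BE} shows that on $[0,\eps]$ the error of the Gaussian approximation of the finite-dimensional distributions is at most of order
\[
\omega\big(\sqrt{V(\eps)}\big)+\sqrt\eps,
\]
uniformly over convex sets, time points and kernels. Neither term can be improved (Proposition \ref{prop:lower}). If $\sigma$ is differentiable and $b$ is continuous at the initial point, we also identify the first correction. For \eqref{eq:heston} this gives the term that follows the limit price of digital calls found in \cite{FGW}.

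The necessary and sufficient conditions rest on a two-sided comparison of $X$ with $K*\mathrm dB$. It combines localization, as in \cite{GKPS}, with Talagrand's majorizing measure theorem \cite{Tal}; see \cite{CvW} for other chaining bounds for stochastic integrals. Condition (E) is a uniform version of the Dudley-Fernique condition for stationary Gaussian processes, in the form used in \cite{MP}. The Berry-Esseen bound follows the scheme of Bolthausen \cite{Bol} and G\"otze \cite{Go}, in which the unknown distance is bounded in terms of itself.

\subsubsection*{Notation}
We write $\lesssim$ for inequalities that hold up to a constant independent of $\eps$ and $n$, and $\|\cdot\|_2$ for the norm of $L^2(\P)$. The standard normal distribution function and density are $\Phi$ and $\varphi$. Regular variation always refers to the origin.

\subsubsection*{Structure of the work}
Section \ref{sec:clt} contains the comparison theorem, the two characterizations, and examples. Section \ref{sec:rates} treats rates of convergence and ends with the application to option prices. A deterministic lemma on limits of rescaled kernels is proved in the appendix.

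\section{Small-time central limit theorems for general kernels}\label{sec:clt}

Replacing $B$ by $\int_0^\cdot\operatorname{sgn}\sigma(X_s)\dd B_s$, where $\operatorname{sgn}0=1$, we assume from now on that $\sigma\ge0$. Let $G_t=\int_0^tK(t-s)\dd B_s$. For $\eps>0$ put $B^\eps_t=\eps^{-1/2}B_{\eps t}$ and
\[
K_\eps(t)=\sqrt{\frac{\eps}{V(\eps)}}\,K(\eps t),\qquad
G^\eps_t=\frac{G_{\eps t}}{\sqrt{V(\eps)}}=\int_0^tK_\eps(t-s)\dd B^\eps_s,\qquad
R_\eps(s,t)=\E[G^\eps_sG^\eps_t].
\]
Then $K_\eps$ has norm one in $L^2([0,1])$, and the left-hand side of \eqref{eq:FGW} is $\lim_nR_{1/n}(s,t)$. We write $G^{(n)}$ for the process $G^{1/n}$ built from the Brownian motion that drives $X^{x_n}$.

We do not assume that $G$ has continuous paths, so suprema over time are taken over rational points. Since $G$ is continuous in $L^2(\P)$, its expected supremum over an interval equals the supremum of its expected maxima over all finite subsets.

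\subsection{Comparison with the Gaussian part}

We use three classical facts. Parts (a) and (b) below are from \cite{Tal}, see also \cite[Chapter 12]{LT}. Part (c) is Dudley's bound \cite[Corollary 2.2.8]{VW}. Expected suprema are understood as suprema over finite subsets.

\begin{theorem}\label{thm:gauss}
There is a universal constant $L\ge2$ such that the following holds for every centered Gaussian process $(g_a)_{a\in S}$, with $d(a,a')=\|g_a-g_{a'}\|_2$.
\begin{enumerate}
\item[(a)] If $(z_a)_{a\in S}$ is centered and $\P[|z_a-z_{a'}|>u\,d(a,a')]\le2e^{-u^2/2}$ for all $a,a'\in S$ and $u>0$, then $\E\sup_Sz\le L\,\E\sup_Sg$.
\item[(b)] There is a probability measure $\pi$ on $(S,d)$ such that the closed balls $B_d(a,u)$ satisfy
\[
\sup_{a\in S}\int_0^\infty\sqrt{\log\big(1/\pi(B_d(a,u))\big)}\dd u\le L\,\E\sup_Sg.
\]
\item[(c)] If $\mathsf N(u)$ is the maximal number of points of $S$ with mutual distances larger than $u$, then $\E\sup_{d(a,a')\le\rho}|g_a-g_{a'}|\le L\int_0^\rho\sqrt{\log\mathsf N(u)}\dd u$ for all $\rho>0$.
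\end{enumerate}
\end{theorem}

We call a seminorm with values in $[0,\infty]$ \emph{admissible} on $[0,T]$ if $\|f\|=\sup_{\ell\in\mathcal L}|\ell(f)|$, where $\mathcal L$ is a countable set of finite linear combinations of evaluations at points of $[0,T]$. Examples are $\max_j|f(t_j)|$ and, on continuous functions, the uniform norm, the modulus of continuity and the H\"older seminorms.

\begin{lemma}\label{lem:comp}
Let $\|\cdot\|$ be admissible on $[0,h]$. Let $Z_t=\int_0^tK(t-s)(\beta_s\dd s+\psi_s\dd B_s)$, where $\beta,\psi$ are progressively measurable with $|\beta|\le c_1$ and $|\psi|\le c_2$. Then
\[
\E\|Z\|\le L\,(c_1\sqrt h+c_2)\,\E\|G\|.
\]
If $\mathcal L$ is finite, then also $\P\big[\|G\|\ge\frac12\E\|G\|\big]\ge\frac1{11}$.
\end{lemma}

\begin{proof}
By monotone convergence we may take $\mathcal L$ finite, and we may assume $\mathcal L=-\mathcal L$. For $\ell(f)=\sum_ia_if(t_i)$ put $k_\ell=\sum_ia_iK(t_i-\cdot)$. Then
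\[
\ell(G)=\int_0^hk_\ell\dd B,\qquad\ell(Z)=\int_0^hk_\ell\beta\dd s+\int_0^hk_\ell\psi\dd B.
\]
The quadratic variation of $\int_0^\cdot(k_\ell-k_{\ell'})\psi\dd B$ is at most $c_2^2\|\ell(G)-\ell'(G)\|_2^2$. By the exponential martingale inequality and Theorem \ref{thm:gauss}(a), the stochastic integrals contribute at most $Lc_2\E\|G\|$. Moreover,
\[
s_*:=\max_\ell\|k_\ell\|_{L^2([0,h])}=\sqrt{\pi/2}\,\max_\ell\E|\ell(G)|\le\sqrt{\pi/2}\;\E\|G\|,
\]
and the drift contributes at most $c_1\sqrt h\,s_*$ by the Cauchy-Schwarz inequality. This proves the first claim. The Gaussian Poincar\'e inequality gives $\operatorname{Var}\|G\|\le s_*^2$. By the Paley-Zygmund inequality, the probability in the second claim is therefore at least $\frac14(1+\frac\pi2)^{-1}>\frac1{11}$.
\end{proof}

The remainder is thus measured against the size of $G$ itself, and no power of $t$ enters. This allows us to pass from $G$ to $X$ and back.

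\begin{theorem}\label{thm:transfer}
Suppose that Assumption \ref{ass:main} holds, and let $\|\cdot\|$ be admissible on $[0,T]$.
\begin{enumerate}
\item[(a)] If $\limsup_n\P[\|U^{(n)}\|>A]<\frac1{20}$ for some $A>0$, then $\limsup_n\E\|G^{(n)}\|\le4A/\os$.
\item[(b)] If $\limsup_n\E\|G^{(n)}\|<\infty$, then $\|U^{(n)}-\os G^{(n)}\|\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\omega_0(r)=\sup_{|y-\ox|\le r}|\sigma(y)-\os|$. Choose $r_0,h_0,M_0>0$ such that $|b|\le M_0$ on $[\ox-r_0,\ox+r_0]$ and $L(M_0\sqrt{h_0}+\omega_0(r_0))\le\os/100$.

\textit{Step 1.} Let $r\le r_0$ and $h\le h_0$, and let $X$ be a continuous solution with $|X_0-\ox|<r$. Put $\tau_r=\inf\{t:|X_t-\ox|\ge r\}$ and
\[
Z_t=\int_0^tK(t-s)\1_{\{s\le\tau_r\}}\big(b(X_s)\dd s+(\sigma(X_s)-\os)\dd B_s\big).
\]
For each $t$ we have $X_t-X_0=\os G_t+Z_t$ almost surely on $\{t\le\tau_r\}$. For every admissible seminorm $\|\cdot\|'$ on $[0,h]$, Lemma \ref{lem:comp} gives
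\begin{equation}\label{eq:Z}
\E\|Z\|'\le L\big(M_0\sqrt h+\omega_0(r)\big)\E\|G\|'\le\tfrac{\os}{100}\,\E\|G\|'.
\end{equation}
Suppose first that $\mathcal L$ is finite, and let $w=\E\|G\|'$. By Markov's inequality, $\P[\|Z\|'>\os w/4]\le\frac1{25}$. Since $\frac1{11}-\frac1{25}>\frac1{20}$, the second part of Lemma \ref{lem:comp} yields $\P[\|X-X_0\|'\ge\os w/4]\ge\frac1{20}-\P[\tau_r<h]$. Hence
\begin{equation}\label{eq:converse}
\P[\|X-X_0\|'>A]+\P[\tau_r<h]<\tfrac1{20}\quad\Longrightarrow\quad\E\|G\|'\le4A/\os.
\end{equation}
By monotone convergence, \eqref{eq:converse} extends to countable $\mathcal L$.

\textit{Step 2.} Let $w(h)=\E\sup_{t\le h}|G_t|$, which depends only on $K$. Fix one solution $X^{x_m}$ with $|x_m-\ox|<r_0$. Its paths are continuous. For each $A>0$, the hypothesis of \eqref{eq:converse} therefore holds for the uniform norm, $r=r_0$ and all small $h$. Thus $w(h)\to0$ as $h\downarrow0$.

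Now fix $r\le r_0$, and let $\tau^n_r$ be the exit time of $X^{x_n}$. For large $n$ we have $|x_n-\ox|\le r/2$. By continuity, $\tau^n_r<T/n$ then implies $\sup_{t\le T/n}|\os G_t+Z_t|\ge r/2$ almost surely. Together with \eqref{eq:Z} this gives
\begin{equation}\label{eq:exit}
\P[\tau^n_r<T/n]\le4\os\,w(T/n)/r\longrightarrow0.
\end{equation}

\textit{Step 3.} Apply Step 1 with $h=T/n$ and $\|f\|'=\|f(\cdot/n)\|/\sqrt{V(1/n)}$. Part (a) follows from \eqref{eq:converse} and \eqref{eq:exit}. For part (b), \eqref{eq:Z} and \eqref{eq:exit} show that for all $a>0$ and $r\le r_0$,
\[
\limsup_{n\to\infty}\P\big[\|U^{(n)}-\os G^{(n)}\|>a\big]\le\frac{L\,\omega_0(r)}a\limsup_{n\to\infty}\E\|G^{(n)}\|.
\]
It remains to let $r\downarrow0$.
\end{proof}

\begin{remark}
Suppose that $x_n$ is replaced, both in \eqref{eq:SVIE} and in the centering, by a continuous curve $g_n$ with $\sup_{t\le T/n}|g_n(t)-\ox|\to0$ for all $T$. The proof then applies with $X-g_n$ in place of $X-X_0$. Hence all results of this section hold for time-dependent initial curves as well.
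\end{remark}

\subsection{Characterization of the CLT and of the functional CLT}

Theorem \ref{thm:transfer} leaves us with questions about the kernel alone. The first is settled by the next lemma, which is proved in Appendix \ref{app:kernel}. We denote the covariance function of $W^H$ by $R^H$, with $W^0=0$.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item[(a)] Suppose that $R_{1/n}\to R$ pointwise on $(0,1]^2$ and that $R(t,t)>0$ for some $t<1$. Then there are $H\ge0$ and $\theta\in[0,1]$, with $\theta=0$ if $H=0$, such that $V$ is regularly varying with index $2H$ and
\[
R(t,t)=t^{2H},\qquad R(s,t)=\theta^2R^H(s,t)\quad\text{for }s\ne t.
\]
\item[(b)] If $R_{1/n}$ converges pointwise on $(0,1]^2$ to a continuous function, then (K) holds.
\item[(c)] If (K) holds, then $K_\eps$ converges in $L^2_{\mathrm{loc}}(\R_+)$ to $\oK_H$ or to $-\oK_H$.
\end{enumerate}
\end{lemma}

We can now describe the finite-dimensional distributions completely.

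\begin{theorem}\label{thm:fdd}
Suppose that Assumption \ref{ass:main} holds.
\begin{enumerate}
\item[(a)] For every kernel, $U^{(n)}_t-\os G^{(n)}_t\to0$ in probability for $t\le1$. In particular, $U^{(n)}_1$ converges in law to $\mathcal N(0,\os^2)$.
\item[(b)] The finite-dimensional distributions of $(U^{(n)}_t)_{t>0}$ converge if and only if $R_{1/n}$ has a finite pointwise limit on $(0,\infty)^2$. The limit process is then
\begin{equation}\label{eq:limits}
\os\big(\theta\,W^H_t+\sqrt{1-\theta^2}\;t^H\zeta_t\big)_{t>0},
\end{equation}
where $H,\theta$ are as in Lemma \ref{lem:kernel}(a) and the $\zeta_t$ are independent standard normal variables, independent of $W^H$.
\item[(c)] The following are equivalent:
\begin{enumerate}
\item[(i)] the finite-dimensional distributions converge to those of a stochastically continuous process;
\item[(ii)] condition \eqref{eq:FGW} holds for some $\oK\in L^2_{\mathrm{loc}}(\R_+)$;
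\item[(iii)] condition (K) holds.
\end{enumerate}
In this case the limit is $\os W^H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:transfer} with $\|f\|=\max_j|f(t_j)|$. Since $\E|G^{(n)}_t|\le1$ for $t\le1$, we obtain (a). We also see that $(U^{(n)}_{t_j})_j$ converges in law if and only if $\os(G^{(n)}_{t_j})_j$ does, with the same limit. For centered Gaussian vectors this means convergence of the covariances.

If $R_{1/n}\to R$ on $(0,\infty)^2$, then $V(2/n)/V(1/n)$ is bounded. Taking $n$ even gives $R(\frac12,\frac12)>0$, so Lemma \ref{lem:kernel}(a) identifies $R$ on $(0,1]^2$. For $m\in\mathbb N$, the identity
\[
R_{1/(mn)}(ms,mt)=R_{1/n}(s,t)\,\frac{V(1/n)}{V(1/(mn))}
\]
gives $R(ms,mt)=m^{2H}R(s,t)$. This identifies $R$ everywhere and proves (b).

Under (i) or (ii) the limit covariance is continuous, so (K) holds by Lemma \ref{lem:kernel}(b). Under (K), Lemma \ref{lem:kernel}(c) gives $R_\eps\to R^H$, and hence (i) and (ii).
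\end{proof}

\begin{remark}
Continuity of $|\sigma|$ at $\ox$ cannot be dropped, whatever the kernel. Suppose that $y_k\to\ox$ are continuity points of $|\sigma|$ from which continuous solutions start, and that $|\sigma(y_k)|\to c\notin\{0,\os\}$. Apply part (a) at each $y_k$. If $x_n$ runs through the $y_k$ slowly enough, then $U^{(n)}_1$ converges to $\mathcal N(0,c^2)$ instead of $\mathcal N(0,\os^2)$.
\end{remark}

Our second main result concerns convergence on the path space.

\begin{theorem}\label{thm:fclt}
Suppose that Assumption \ref{ass:main} holds, and let $T\ge1$. Then $U^{(n)}$ converges in law in $C([0,T])$ if and only if $K$ satisfies (K) and (E). The limit is $\os W^H$.
\end{theorem}

\begin{proof}
\textit{Step 1.} Let $e_n(\delta,T)=\E\sup\{|G^{(n)}_t-G^{(n)}_s|:s,t\in[0,T],\,|t-s|\le\delta\}$. We first show that convergence in $C([0,T])$ is equivalent to (K) together with
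\begin{equation}\label{eq:equi}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}e_n(\delta,T)=0.
\end{equation}
Suppose that $U^{(n)}$ converges. As in the previous proof, $R_{1/n}$ then converges on $(0,1]^2$ to the covariance of a continuous Gaussian process, so (K) holds by Lemma \ref{lem:kernel}(b). By tightness, for each $A>0$ the hypothesis of Theorem \ref{thm:transfer}(a) holds for the $\delta$-modulus of continuity once $\delta$ is small. This gives \eqref{eq:equi}.

Conversely, \eqref{eq:equi} and $G_0=0$ imply $\limsup_n\E\sup_{t\le T}|G^{(n)}_t|<\infty$. By Theorem \ref{thm:transfer}(b), $\sup_{t\le T}|U^{(n)}_t-\os G^{(n)}_t|\to0$ in probability. Hence $U^{(n)}$ is tight by \eqref{eq:equi}, and Theorem \ref{thm:fdd}(c) identifies the limit.

Assume (K) from now on. With $m=\lfloor n/T\rfloor$, scaling gives
\[
e_n(\delta,1)\le e_n(\delta,T)\le\sqrt{V(1/m)/V(1/n)}\;e_m(\delta,1),
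\]
and the square root tends to $T^H$. So the validity of \eqref{eq:equi} does not depend on $T\ge1$.

It remains to show that \eqref{eq:equi} is equivalent to (E). Let $\eps=1/n$, set $G^\eps_t=0$ for $t<0$, and let $d(s,t)=\|G^\eps_t-G^\eps_s\|_2$. For $t,h\ge0$ we have
\begin{equation}\label{eq:d}
d(t-h,t)^2=\int_0^t|K_\eps(r)-K_\eps(r-h)|^2\dd r,
\end{equation}
which is nondecreasing in $t$. This monotonicity replaces stationarity of the increments. Put $\Delta_\eps(h)=d(1-h,1)$, so that $\mu_\eps(u)=\mathrm{Leb}\{h\in[0,1]:\Delta_\eps(h)\le u\}$.

\textit{Step 2.} Assume (E). For $t\in[0,1]$, the set $\{t-h:h\in[0,1],\,\Delta_\eps(h)\le u\}\subset[-1,1]$ has measure $\mu_\eps(u)$. By \eqref{eq:d} it lies within $d$-distance $u$ of $t$. Points at distance larger than $2u$ give disjoint sets, so the packing numbers of $([0,1],d)$ satisfy $\mathsf N(2u)\le2/\mu_\eps(u)$.

Let $\rho>0$. Since $K_\eps$ converges in $L^2([0,1])$, there is $\delta>0$ with $\sup_{h\le\delta}\Delta_\eps(h)\le\rho$ for all small $\eps$. For these $\eps$, \eqref{eq:d} and Theorem \ref{thm:gauss}(c) yield
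\[
e_n(\delta,1)\le L\int_0^\rho\sqrt{\log\big(2/\mu_\eps(u/2)\big)}\dd u.
\]
Thus (E) implies \eqref{eq:equi} with $T=1$.

\textit{Step 3.} Assume \eqref{eq:equi} with $T=2$. Let $\delta\le1$ and $J=[1,1+\delta]$. Let $\pi$ be the measure from Theorem \ref{thm:gauss}(b) for $(G^\eps_t-G^\eps_1)_{t\in J}$. For $s,t\in J$, \eqref{eq:d} gives $d(s,t)\ge\Delta_\eps(|t-s|)$. By Fubini's theorem,
\[
\frac1\delta\int_J\pi(B_d(t,u))\dd t\le\frac1\delta\sup_{s\in J}\mathrm{Leb}\{t\in J:d(s,t)\le u\}\le\frac{2\mu_\eps(u)}\delta.
\]
The function $y\mapsto\sqrt{1+\log(1/y)}$ is convex on $(0,1]$. Jensen's inequality therefore gives
\[
\sqrt{\log(1/\mu_\eps(u))}\le\sqrt{\log(2/\delta)}+1+\frac1\delta\int_J\sqrt{\log\big(1/\pi(B_d(t,u))\big)}\dd t.
\]
Integrating in $u$, we arrive at
\[
\int_0^\rho\sqrt{\log(1/\mu_\eps(u))}\dd u\le\rho\big(1+\sqrt{\log(2/\delta)}\big)+L\,e_n(\delta,2).
\]
Let $n\to\infty$, then $\rho\downarrow0$, and finally $\delta\downarrow0$. This proves (E).
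\end{proof}

\subsection{Examples of kernels and limit processes}

For the kernels used in applications, the criterion becomes simple and the topology can be strengthened. Let $C^\alpha([0,T])$ be the closure of the smooth functions in the $\alpha$-H\"older norm. The coefficients are unrestricted away from $\ox$, so convergence in this space is understood after setting $U^{(n)}$ to zero on an event whose probability tends to zero.

\begin{corollary}\label{cor:regular}
Suppose that Assumption \ref{ass:main} holds and that $K>0$ on some interval $(0,t_0)$. Let $T\ge1$.
\begin{enumerate}
\item[(a)] If $K$ is monotone on $(0,t_0)$, then the functional CLT holds if and only if $K$ is regularly varying with index $H-\frac12$ for some $H>0$. It then holds in $C^\alpha([0,T])$ for all $\alpha<H\wedge\frac12$.
\item[(b)] If $K\in C^1((0,t_0))$ is regularly varying with index $H-\frac12$, where $H>0$, and $|tK'(t)|\lesssim K(t)$, then the functional CLT holds in $C^\alpha([0,T])$ for all $\alpha<H\wedge1$.
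\end{enumerate}
\end{corollary}

\begin{proof}
We use standard results on regular variation from \cite[Chapter 1]{BGT}. Necessity in (a) follows from (K) and the monotone density theorem applied to $V$.

Now let $K$ be regularly varying. Karamata's theorem gives $V(\eps)\sim\eps K(\eps)^2/(2H)$ and $\int_0^\eps K\sim\eps K(\eps)/(H+\frac12)$, so (K) holds. For $0<\gamma<H$ and small $\eps$, Potter's bounds give $K_\eps(r)\lesssim r^{\gamma-1/2}$ on $(0,T]$. We estimate \eqref{eq:d} for $h\le t\le T$.

In case (a) we use $(y-z)^2\le|y^2-z^2|$ for $y,z\ge0$. If $K$ is nonincreasing, this gives the bound $2\int_0^hK_\eps^2\lesssim h^{2\gamma}$. If $K$ is nondecreasing, it gives $\int_{T-h}^TK_\eps^2\lesssim h$. In case (b) we have $|K_\eps'(r)|\lesssim r^{\gamma-3/2}$, and for $\gamma<1$ we obtain
\[
d(t-h,t)^2\lesssim\int_0^{2h}r^{2\gamma-1}\dd r+h^2\int_h^\infty r^{2\gamma-3}\dd r\lesssim h^{2\gamma}.
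\]
By Kolmogorov's criterion, the expected $\alpha'$-H\"older norm of $G^{(n)}$ is bounded for large $n$, for every $\alpha'$ in the stated range. By Theorem \ref{thm:transfer}(b), the $\alpha'$-H\"older norm of $U^{(n)}$ is bounded in probability as $n\to\infty$. The compact embedding of H\"older spaces for $\alpha<\alpha'$ and Theorem \ref{thm:fdd}(c) finish the proof.
\end{proof}

Part (b) applies to $t^{H-1/2}e^{-\beta t}$ and to $t^{H-1/2}\log(1+1/t)$ for every $H>0$. The next example shows that the list of limits in Theorem \ref{thm:fdd}(b) cannot be shortened.

\begin{example}\label{ex:noise}
For $H>0$ and $\theta\in[0,1]$ let
\[
K(t)=t^{H-1/2}\big(\theta+\sqrt{2(1-\theta^2)}\,\sin(1/t)\big).
\]
The Riemann-Lebesgue lemma gives $V(\eps)\sim\eps^{2H}/(2H)$ and $R_\eps(s,t)\to\theta^2R^H(s,t)$ for $s\ne t$. Hence the limit is \eqref{eq:limits}. For $\theta<1$, condition \eqref{eq:FGW} holds with $\oK=\theta\oK_H$ for $s<t$, but it fails for $s=t$.

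The case $H=0$ occurs for $K(t)=t^{-1/2}\log(e+1/t)^{-2}$, a kernel of the type studied in \cite{BHP}. Here $V$ is slowly varying, so $R_\eps(s,t)\to\1_{\{s=t\}}$ by the Cauchy-Schwarz inequality.

On bounded intervals, $\|G_{t+h}-G_t\|_2$ is bounded by a positive power of $h$ in the first case and by a multiple of $|\log h|^{-3/2}$ in the second, for small $h$. By Dudley's bound $G$ has a continuous version, so continuous solutions exist, for instance when $b=0$ and $\sigma=1$.
\end{example}

Condition (E) does not follow from (K), even for continuous kernels with $K(0)=1$.

\begin{example}
Let $K(t)=1+a(t)\sin(1/t)$ with $a(t)=\log(e+1/t)^{-p}$ and $p>0$. Then (K) holds with $H=\frac12$, so the finite-dimensional distributions converge to those of $\os B$. We claim that the functional CLT holds if and only if $p>\frac12$.

On $(0,1]$, the oscillation of $K_\eps$ is $O(a(\eps))$ and $|K_\eps'(r)|\lesssim\eps^{-1}r^{-2}$. Hence
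\[
\Delta_\eps(h)^2\lesssim h+\min\big\{a(\eps)^2,\sqrt{h/\eps}\big\}.
\]
It follows that $\mu_\eps(u)\gtrsim\eps u^4$ for $u\le1$, and that $\mu_\eps(u)\gtrsim u^2$ for $Ca(\eps)\le u\le1$ with a suitable constant $C$. If $p>\frac12$, then $a(\eps)\sqrt{\log(1/\eps)}\to0$, and (E) follows.

For the converse, let $\sqrt\eps\le h\le\frac14$. The first derivative test for oscillatory integrals gives
\[
\int_{1/2}^1\Big(\sin\frac1{\eps r}-\sin\frac1{\eps(r-h)}\Big)^2\dd r=\frac12+O(\eps/h).
\]
Since $a(\eps r)/a(\eps)\to1$ uniformly on $[\frac14,1]$, we get $\Delta_\eps(h)>a(\eps)/2$ for small $\eps$. The same holds for $h>\frac14$, because then $\Delta_\eps(h)^2\ge\int_0^{1/4}K_\eps^2\to\frac14$. Thus $\mu_\eps(u)\le\sqrt\eps$ for $u\le a(\eps)/2$. For every $\rho$, the integral in (E) is eventually at least $\frac12a(\eps)\sqrt{\frac12\log(1/\eps)}$. So (E) fails for $p\le\frac12$.
\end{example}

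\section{Optimal rates of convergence}\label{sec:rates}

\subsection{A Berry-Esseen bound for the finite-dimensional distributions}

We begin with an estimate for It\^o integrals whose volatility is close to one. It requires no non-degeneracy of the covariance matrix, and for this reason the final bound will be uniform in the kernel. Let $\mathcal C_N$ be the class of convex Borel subsets of $\R^N$.

\begin{proposition}\label{prop:BE}
Let $k\in L^2([0,1];\R^N)$. Let $\beta,\psi$ be real progressively measurable processes with $\|\beta_s\|_2\le\eta$ and $\|\psi_s\|_2\le\eta$ for $s\in[0,1]$. Put
\begin{equation}\label{eq:F}
F_t=\int_0^tk(s)\big(\beta_s\dd s+(1+\psi_s)\dd B_s\big),\qquad Y_t=\int_0^tk(s)\dd B_s.
\end{equation}
Then $\sup_{A\in\mathcal C_N}|\P[F_1\in A]-\P[Y_1\in A]|\le C_N\,\eta$, where $C_N$ depends only on $N$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $N$, and we may assume $0<\eta\le\frac12$. Let $D\in[0,1]$ be the supremum of the left-hand side over all data as in the statement, with this $\eta$ and in all dimensions up to $N$. Fix such data. For almost every $s$, the vector $k(s)$ lies in the range of $\int_0^1kk^\intercal$. Linear preimages of convex sets are convex. After lowering the dimension if necessary, we may therefore assume $\int_0^1kk^\intercal=I$.

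\textit{Step 1.} Let $\xi$ be an independent standard normal vector, let $\delta\in(0,\frac12]$, and let $A$ be convex. Define
\[
\Sigma_s=\delta^2I+\int_s^1k(r)k(r)^\intercal\dd r,\qquad u(s,y)=\P[y+\Sigma_s^{1/2}\xi\in A].
\]
The function $u$ depends smoothly on $(\Sigma_s,y)$, with bounded derivatives, and $\partial_su=-\frac12k^\intercal\nabla^2u\,k$ for almost every $s$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\begin{split}
&\P[F_1+\delta\xi\in A]-\P[Y_1+\delta\xi\in A]\\
&\qquad=\int_0^1\E\Big[\beta_s\,k(s)^\intercal\nabla u(s,F_s)+\big(\psi_s+\tfrac12\psi_s^2\big)k(s)^\intercal\nabla^2u(s,F_s)k(s)\Big]\dd s.
\end{split}
\end{equation}
Put $q_p(s)=k(s)^\intercal\Sigma_s^{-p}k(s)$. Then $q_1=-\frac{\mathrm d}{\mathrm ds}\log\det\Sigma_s$ and $q_{3/4}=-4\frac{\mathrm d}{\mathrm ds}\operatorname{tr}\Sigma_s^{1/4}$ almost everywhere, so that
\begin{equation}\label{eq:q}
\int_0^1q_1\dd s\lesssim\log(1/\delta),\qquad\int_0^1q_{3/4}\dd s\lesssim1.
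\end{equation}

\textit{Step 2.} Fix $s$, and use orthonormal coordinates in which $\Sigma_s$ is diagonal, with entries $\lambda_i\le1+\delta^2$. Fix $i$, and let $\xi'$ arise from $\xi$ by replacing $\xi_i$ with an independent copy. Put
\[
\chi(y)=\1_A(y+\Sigma_s^{1/2}\xi)-\1_A(y+\Sigma_s^{1/2}\xi'),\qquad p_i(y)=\P[\chi(y)\ne0].
\]
Both $\xi_i$ and $\xi_i\xi_j-\1_{\{i=j\}}$ have conditional mean zero given $\xi'$. Differentiating the Gaussian density, we thus find
\[
\sqrt{\lambda_i}\,\partial_iu(s,y)=\E[\chi(y)\xi_i],\qquad
\sqrt{\lambda_i\lambda_j}\,\partial_i\partial_ju(s,y)=\E\big[\chi(y)(\xi_i\xi_j-\1_{\{i=j\}})\big].
\]
Both expressions are bounded in absolute value by $\sqrt{2p_i(y)}$. In particular, $|k^\intercal\nabla^2u\,k|\lesssim q_1$.

We claim that
\begin{equation}\label{eq:p}
\E\,p_i(F_s)\le\E\,p_i(Y_s)+4D\le2\sqrt{\lambda_i}+4D.
\end{equation}
Given $\xi$ and $\xi'$, we have $|\chi|=\1_{A_1}+\1_{A_2}-2\cdot\1_{A_1\cap A_2}$ for two translates $A_1,A_2$ of $A$. The first inequality follows from the definition of $D$, applied to $k\1_{[0,s]}$.

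For the second inequality, note that $Y_s$ has the diagonal covariance matrix $(1+\delta^2)I-\Sigma_s$. The vectors $Y_s+\Sigma_s^{1/2}\xi$ and $Y_s+\Sigma_s^{1/2}\xi'$ differ only in the $i$-th coordinate, where they equal $P+Q$ and $P-Q$. Here $P$ and $Q$ are centered normal variables, independent of each other and of the remaining coordinates, with $\operatorname{Var}Q=\lambda_i/2$ and $\operatorname{Var}P\ge\frac12$. Given the remaining coordinates, the section of $A$ is an interval. It separates $P+Q$ from $P-Q$ only if $|P-c|\le|Q|$ for one of its at most two endpoints $c$. Each of these events has probability at most $2\E|Q|/\sqrt\pi\le\sqrt{\lambda_i}$. This proves \eqref{eq:p}.

For a mixed derivative we resample the coordinate with the smaller eigenvalue, and use $(\lambda_i\wedge\lambda_j)^{1/4}\le(\lambda_i\lambda_j)^{1/8}$. This gives
\[
\|\partial_iu(s,F_s)\|_2\lesssim\lambda_i^{-3/8}+\sqrt D\,\lambda_i^{-1/2},\qquad
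\|\partial_i\partial_ju(s,F_s)\|_2\lesssim(\lambda_i\lambda_j)^{-3/8}+\sqrt D\,(\lambda_i\lambda_j)^{-1/2}.
\]
Summing over the coordinates, we obtain
\begin{equation}\label{eq:derivatives}
\|k^\intercal\nabla u(s,F_s)\|_2\lesssim\sqrt{q_{3/4}}+\sqrt{Dq_1},\qquad
\|k^\intercal\nabla^2u(s,F_s)k\|_2\lesssim q_{3/4}+\sqrt D\,q_1.
\end{equation}
Let $D_\delta$ be the supremum over convex $A$ of the absolute value of \eqref{eq:ito}. The Cauchy-Schwarz inequality, \eqref{eq:q} and \eqref{eq:derivatives} yield
\begin{equation}\label{eq:smoothed}
D_\delta\lesssim\eta+\big(\eta\sqrt D+\eta^2\big)\log(1/\delta).
\end{equation}

\textit{Step 3.} We remove the smoothing in the usual way. For convex $A$, the sets $A^r=\{y:\operatorname{dist}(y,A)\le r\}$ and $A^{-r}=\{y:\operatorname{dist}(y,A^c)>r\}$ are convex, and $\P[Y_1\in A^r\setminus A^{-r}]\le Cr$ with $C$ depending only on $N$; see \cite{Ball,Be}. Let $\mathsf m(A)=\P[F_1\in A]-\P[Y_1\in A]$, and let $D_0$ be the supremum of $|\mathsf m|$ over convex sets. Choose $r$ with $\P[|\delta\xi|\le r]=\frac34$, so that $r\lesssim\delta$. For $|y|\le r$ we have $A\subset A^r-y\subset A^{2r}$ and $A^{-2r}\subset A^{-r}-y\subset A$. Hence
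\[
\mathsf m(A^r-y)\ge\mathsf m(A)-2Cr,\qquad\mathsf m(A^{-r}-y)\le\mathsf m(A)+2Cr.
\]
Averaging over $y=\delta\xi$ gives $D_\delta\ge\frac34(|\mathsf m(A)|-2Cr)-\frac14D_0$, and therefore $D_0\le2D_\delta+3Cr$.

Now take $\delta=\eta$, insert \eqref{eq:smoothed}, and pass to the supremum over the data. We get $D\lesssim\eta+\eta\log(1/\eta)\sqrt D$. Thus $D\lesssim\eta+\eta^2\log^2(1/\eta)\lesssim\eta$.
\end{proof}

By a \emph{modulus} we mean a concave nondecreasing function $\omega:\R_+\to\R_+$ with $\omega(0+)=0$. Every function of linear growth that is continuous at $x$ has a modulus at $x$, in the sense used below.

\begin{theorem}\label{thm:BE}
Let $K\in L^2_{\mathrm{loc}}(\R_+)$ with $V>0$ on $(0,\infty)$, and let $X$ be a continuous weak solution of \eqref{eq:SVIE}. Suppose that $\sigma_0:=|\sigma(x)|>0$ and that, for a modulus $\omega$ and a constant $M$,
\[
\big||\sigma(y)|-\sigma_0\big|\le\omega(|y-x|),\qquad|b(y)|\le M(1+|y-x|),\qquad y\in\R.
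\]
Put
\[
\varrho(\eps)=\frac{\omega\big(\sigma_0\sqrt{V(\eps)}\big)}{\sigma_0}+\frac{M\sqrt\eps\,\big(1+\sigma_0\sqrt{V(\eps)}\big)}{\sigma_0}.
\]
Then for all $\eps>0$ and $t_1,\dots,t_N\in[0,1]$,
\[
\sup_{A\in\mathcal C_N}\bigg|\P\bigg[\Big(\frac{X_{\eps t_j}-x}{\sigma_0\sqrt{V(\eps)}}\Big)_{j\le N}\in A\bigg]-\P\big[(G^\eps_{t_j})_{j\le N}\in A\big]\bigg|\le C_N\,\varrho(\eps),
\]
where $C_N$ depends only on $N$.
\end{theorem}

\begin{proof}
We may assume $\varrho=\varrho(\eps)\le\frac12$. The process $\widehat U_t=(X_{\eps t}-x)/(\sigma_0\sqrt{V(\eps)})$ satisfies
\[
\widehat U_t=\int_0^tK_\eps(t-s)\big(\beta_s\dd s+(1+\psi_s)\dd B^\eps_s\big),
\]
where
\begin{equation}\label{eq:betapsi}
\beta_s=\frac{\sqrt\eps\,b(X_{\eps s})}{\sigma_0},\qquad\psi_s=\frac{\sigma(X_{\eps s})}{\sigma_0}-1.
\end{equation}
Let $\varrho_1$ and $\varrho_2$ be the two summands of $\varrho$. Concavity gives $\omega(cr)\le(1\vee c)\,\omega(r)$. Hence $|\psi_s|\le\varrho_1(1+|\widehat U_s|)$ and $|\beta_s|\le\varrho_2(1+|\widehat U_s|)$.

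Let $\tau$ be the first time at which $|\widehat U|$ reaches a level $m$. The finite quantity $S=\sup_{t\le1}\|\widehat U_t\1_{\{t\le\tau\}}\|_2$ satisfies $S\le1+\varrho(1+S)$, by It\^o's isometry and Minkowski's inequality. So $S\le3$. Letting $m\to\infty$, we obtain
\begin{equation}\label{eq:moments}
\|\beta_s\|_2\le4\varrho,\qquad\|\psi_s\|_2\le4\varrho,\qquad\|\widehat U_s-G^\eps_s\|_2\le4\varrho,\qquad s\in[0,1].
\end{equation}
Now apply Proposition \ref{prop:BE} with $k(s)=(K_\eps(t_j-s))_{j\le N}$.
\end{proof}

For Riemann-Liouville kernels, $G^\eps$ has exactly the law of $W^H$. If $\sigma$ is $\chi$-H\"older at $x$, the distance to the limit is therefore $O(\eps^{\chi H}+\eps^{1/2})$. For other kernels satisfying (K), one has to add the distance between the normal laws with covariances $R_\eps$ and $R^H$, which does not involve the coefficients.

\subsection{Optimality and the first correction term}

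Both terms of $\varrho$ are needed, for every modulus and already for $N=1$. Let
\[
d_{\mathrm{Kol}}(\eps)=\sup_{z\in\R}\big|\P\big[X_\eps-x\le z\sigma_0\sqrt{V(\eps)}\big]-\Phi(z)\big|.
\]

\begin{proposition}\label{prop:lower}
Suppose that (K) holds. Let $\omega\not\equiv0$ be a modulus, and let $X$ be a continuous weak solution of \eqref{eq:SVIE} with $x=0$.
\begin{enumerate}
\item[(a)] If $b=0$ and $\sigma(y)=1+\min\{\omega(|y|),1\}$, then $d_{\mathrm{Kol}}(\eps)\gtrsim\omega(\sqrt{V(\eps)})$ for small $\eps$.
\item[(b)] If $b=\sigma=1$, then $d_{\mathrm{Kol}}(\eps)\gtrsim\sqrt\eps$ for small $\eps$.
\end{enumerate}
\end{proposition}

Such solutions exist, for example, for Riemann-Liouville kernels with $H\le\frac12$; see \cite[Theorem 3.4]{ALP}.

\begin{proof}
In case (b) we have $\widehat U_1=G^\eps_1+\sqrt\eps\int_0^1K_\eps$, and the integral has a nonzero limit by (K).

In case (a) we have $\varrho=\omega(\sqrt{V(\eps)})$. Put $q=V(\eps/2)/V(\eps)$, which tends to $4^{-H}$. Since $2(1-\Phi(1))>\frac14$, Theorem \ref{thm:BE} gives $\P[|X_t|\ge\sqrt{V(t)}]\ge\frac14$ for small $t$. For $s\in[\frac12,1]$ and small $\eps$, it follows that $\E\psi_s\ge\frac14\omega(\sqrt{qV(\eps)})\ge\frac14\sqrt q\,\varrho$. As $\psi\ge0$, we obtain
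\[
\E\widehat U_1^2-\E(G^\eps_1)^2\ge2\int_{1/2}^1K_\eps(1-s)^2\,\E\psi_s\dd s\ge\tfrac12q^{3/2}\varrho.
\]
Let $f(y)=m(1-e^{-y^2/m})$ with $m>0$. The derivative of $y^2-f(y)$ is bounded in absolute value by $2|y|^3/m$. The sixth moments of $\widehat U_1$ are bounded because $\sigma\le2$. By \eqref{eq:moments} and the Cauchy-Schwarz inequality,
\[
\E f(\widehat U_1)-\E f(G^\eps_1)\ge\big(\tfrac12q^{3/2}-C/m\big)\varrho
\]
with a universal constant $C$. The left-hand side is at most $\|f'\|_{L^1(\R)}\,d_{\mathrm{Kol}}(\eps)=2m\,d_{\mathrm{Kol}}(\eps)$. A large fixed $m$ gives the claim.
\end{proof}

One derivative of $\sigma$ at the initial point is enough to identify the leading error. For Edgeworth expansions of the asset price in stochastic volatility models, we refer to \cite{EFGR}.

\begin{theorem}\label{thm:edge}
Let $K$ and $X$ be as in Theorem \ref{thm:BE}. Suppose that $b$ and $\sigma$ have linear growth, that $b$ is continuous at $x$, and that $\sigma$ is differentiable at $x$ with $\sigma(x)>0$. For $k\in L^2([0,1];\R)$ of norm one, define $F$ by \eqref{eq:F} and \eqref{eq:betapsi}, with $B^\eps$ in place of $B$. Then, as $\eps\downarrow0$ and uniformly in $z$ and $k$,
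\begin{align*}
\P[F_1\le z]=\Phi(z)&-\varphi(z)\bigg(\sqrt\eps\,\frac{b(x)}{\sigma(x)}\int_0^1k(s)\dd s+\sqrt{V(\eps)}\,\sigma'(x)\,c_\eps(k)\,(z^2-1)\bigg)\\
&+o\big(\sqrt\eps+\sqrt{V(\eps)}\big),
\end{align*}
where $c_\eps(k)=\int_0^1k(s)^2\int_0^sK_\eps(s-r)k(r)\dd r\dd s$. The choice $k=K_\eps(1-\cdot)$ gives $F_1=(X_\eps-x)/(\sigma(x)\sqrt{V(\eps)})$.
\end{theorem}

\begin{proof}
Let $\eta=\sqrt\eps+\sqrt{V(\eps)}$. Theorem \ref{thm:BE} applies with a linear modulus, so $\varrho\lesssim\eta$. Put $\beta^0=\sqrt\eps\,b(x)/\sigma(x)$ and $\psi^0_s=\sigma'(x)\sqrt{V(\eps)}\,G^\eps_s$. By \eqref{eq:moments}, the variables $\widehat U_s^2$, $s\le1$, are asymptotically uniformly integrable as $\eps\downarrow0$. The assumptions on $b$ and $\sigma$ therefore imply
\begin{equation}\label{eq:linear}
\sup_{s\le1}\big(\|\beta_s-\beta^0\|_2+\|\psi_s-\psi^0_s\|_2\big)=o(\eta).
\end{equation}

We use \eqref{eq:ito} with $A=(-\infty,z]$ and $\delta=\eta^2$. The term containing $\psi^2$ is $O(\eta^2\log(1/\eta))$. In the other terms we replace $(F,\beta,\psi)$ by $(Y,\beta^0,\psi^0)$. To bound the error, fix $\lambda\in(0,1)$.

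On $\{s:\Sigma_s>\lambda\}$, the functions $\partial_yu$ and $\partial_y^2u$ are bounded and Lipschitz in $y$, with constants depending only on $\lambda$. By \eqref{eq:linear} and $\|F_s-Y_s\|_2\lesssim\eta$, this set contributes $o(\eta)$ to the error. On the complement, the integral of $q_{3/4}$ is at most $4\lambda^{1/4}$. There we use \eqref{eq:derivatives}, which also holds for $Y$, and the bound $D\lesssim\eta$. The contribution is $O(\eta\lambda^{1/8}+\eta^{3/2}\log(1/\eta))$. Since $\lambda$ is arbitrary, \eqref{eq:ito} equals
\[
\int_0^1\E\big[\beta^0k(s)\,\partial_yu(s,Y_s)+\psi^0_s\,k(s)^2\,\partial_y^2u(s,Y_s)\big]\dd s+o(\eta).
\]
Gaussian integration by parts gives $\E[G^\eps_s\,\partial_y^2u(s,Y_s)]=\E[G^\eps_sY_s]\,\E[\partial_y^3u(s,Y_s)]$. Moreover,
\[
\E[\partial_y^ju(s,Y_s)]=(-\partial_z)^j\,\Phi\big(z/\sqrt{1+\delta^2}\big)=(-1)^j\Phi^{(j)}(z)+O(\delta^2),\qquad j=0,1,3.
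\]
This proves the expansion for $F_1+\delta\xi$. Its main part is Lipschitz in $z$, uniformly in $k$ and small $\eps$, because $|c_\eps(k)|\le1$. Since $\P[|\delta\xi|>\eta^{3/2}]=o(\eta)$, the expansion holds for $F_1$ as well.
\end{proof}

\subsection{Consequences for volatility derivatives}

Consider the rough Heston model \eqref{eq:heston} and the average realized variance $\mathcal V_\eps=\eps^{-1}\int_0^\eps v_t\dd t$. With zero interest rate, a digital call on $\mathcal V_\eps$ with strike $v_0+a\eps^H$ has the price $\P[\mathcal V_\eps\ge v_0+a\eps^H]$. The limit of this price was computed in \cite{FGW}, where higher order terms were left aside. Put $\alpha=H+\frac12$ and
\[
z=\frac{\sqrt{2\alpha+1}\,\Gamma(\alpha+1)}{\nu\sqrt{v_0}}\,a,\qquad
c_H=\frac{(2\alpha+1)^{3/2}}{\Gamma(\alpha)}\int_0^1(1-s)^{2\alpha}\int_0^s(s-r)^{\alpha-1}(1-r)^\alpha\dd r\dd s.
\]

\begin{corollary}
As $\eps\downarrow0$, uniformly in $a\in\R$,
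\[
\P\big[\mathcal V_\eps\ge v_0+a\eps^H\big]=1-\Phi(z)+\frac{\nu\,c_H}{2\sqrt{v_0}}\,(z^2-1)\,\varphi(z)\,\eps^H+o(\eps^H).
\]
\end{corollary}

\begin{proof}
Take $\sigma(y)=\nu\sqrt{y^+}$ and $k(s)=\sqrt{2\alpha+1}\,(1-s)^\alpha$ in Theorem \ref{thm:edge}. By the stochastic Fubini theorem, the event in question is $\{F_1\ge z\}$. We have $\sqrt{V(\eps)}\,c_\eps(k)=c_H\eps^H$ and $\sqrt\eps=o(\eps^H)$. The expansion is uniform in $z$ and its main part is continuous, so it also holds for $\P[F_1<z]$.
\end{proof}

In particular, the at-the-money price approaches $\frac12$ from below, at the exact rate $\eps^H$.

\appendix
\section{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}

The first step is the classical argument of Lamperti \cite{La}. The third uses Baire's theorem in the manner familiar from the sequential theory of regular variation \cite[Section 1.9]{BGT}.

\begin{proof}
Let $m(\eps)=\int_0^1K_\eps=(\eps V(\eps))^{-1/2}\int_0^\eps K$. This function is continuous with values in $[-1,1]$, and
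\begin{equation}\label{eq:primitive}
\int_0^tK_\eps(r)\dd r=m(\eps t)\sqrt{tV(\eps t)/V(\eps)}.
\end{equation}
Steps 1 to 3 prove part (a).

\textit{Step 1.} Put $g(t)=R(t,t)=\lim_nV(t/n)/V(1/n)$. We have $R_\eps(qs,qt)=R_\eps(q,q)R_{q\eps}(s,t)$. For rational $q\in(0,1]$, let $\eps\to0$ along values for which both $1/\eps$ and $1/(q\eps)$ are integers. This gives
\begin{equation}\label{eq:selfsimilar}
R(qs,qt)=g(q)R(s,t),\qquad s,t\in(0,1].
\end{equation}
Thus $g$ is nondecreasing, multiplicative on the rationals, and positive at some point of $(0,1)$. It follows that $g(t)=t^{2H}$ for some $H\ge0$.

Write $\eps=\rho/n$ with $n=\lfloor1/\eps\rfloor$, so that $\rho\le1$ and $\rho\to1$ as $\eps\downarrow0$. The monotone functions $V(\cdot/n)/V(1/n)$ converge to $g$ uniformly on compact subsets of $(0,1]$. Hence $V(\eps t)/V(\eps)\to t^{2H}$ for $t\le1$, and then for all $t>0$.

\textit{Step 2.} By Fubini's theorem,
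\[
\int_0^1R_\eps(s,1)\dd s=\iint_{0<r<r'<1}K_\eps(r)K_\eps(r')\dd r\dd r'=\tfrac12m(\eps)^2.
\]
Since $|R_\eps|\le1$ on $(0,1]^2$, the sequence $m(1/n)^2$ converges. With $\eps=\rho/n$ as above, we have $|\int_\rho^1K_{1/n}|\le\sqrt{1-\rho}$, so \eqref{eq:primitive} gives $m(\eps)-m(1/n)\to0$. Thus $m(\eps)^2$ converges. By continuity, $m(\eps)$ has a limit $m_0$.

Now \eqref{eq:primitive} shows that $\int_0^tK_\eps\to m_0t^{H+1/2}$ for all $t>0$. The kernels $K_\eps$ stay bounded in $L^2([0,T])$ as $\eps\downarrow0$. Hence they converge weakly to $m_0(H+\frac12)t^{H-1/2}$, and this function has a norm $\theta\le1$ in $L^2([0,1])$. For $H=0$ this forces $m_0=\theta=0$. In every case the weak limit is $\pm\theta\oK_H$, and
\begin{equation}\label{eq:m0}
m_0^2=\theta^2\,\frac{2H}{(H+\frac12)^2}.
\end{equation}

\textit{Step 3.} Let $\widetilde R=R-\theta^2R^H$. For intervals $I,J\subset(0,1]$, weak and dominated convergence give
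\[
\iint_{I\times J}R_\eps=\int_0^1\Big(\int_IK_\eps(s-r)\dd s\Big)\Big(\int_JK_\eps(t-r)\dd t\Big)\dd r\longrightarrow\theta^2\iint_{I\times J}R^H.
\]
So $\widetilde R=0$ almost everywhere. Next, $R_\eps(s,s+h)=\int_0^sK_\eps(r+h)K_\eps(r)\dd r$. By the Cauchy-Schwarz inequality,
\[
|R(s',s'+h)-R(s,s+h)|^2\le|g(s')-g(s)|,\qquad s,s'\in(0,1-h].
\]
Hence $s\mapsto\widetilde R(s,s+h)$ is continuous. For almost every $h$ it therefore vanishes identically.

Fix $0<s<t\le1$, and put $f(\rho)=\widetilde R(\rho s,\rho t)$ for $\rho\in(0,1]$. We have just shown that $f=0$ almost everywhere. By \eqref{eq:selfsimilar}, $f(q)=q^{2H}f(1)$ for rational $q$. As a pointwise limit of continuous functions, $f$ has a point of continuity $\rho_0$ by Baire's theorem. There we get $0=f(\rho_0)=\rho_0^{2H}f(1)$. Thus $\widetilde R(s,t)=0$, which proves (a).

\textit{Step 4.} If $R$ is continuous, then (a) applies because $R(1,1)=1$. Continuity at $(1,1)$ forces $\theta=1$ and $H>0$. Condition (K) now follows from \eqref{eq:m0}, which proves (b).

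Finally, assume (K). By continuity, $m(\eps)$ tends to one of the numbers $\pm\sqrt{2H}/(H+\frac12)$. As in Step 2, $K_\eps\to\pm\oK_H$ weakly in $L^2([0,T])$ for every $T$. Since also $\int_0^TK_\eps^2\to T^{2H}=\int_0^T\oK_H^2$, the convergence is strong. This proves (c).
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{ALP} E.~Abi Jaber, M.~Larsson, and S.~Pulido, \emph{Affine Volterra processes}, Ann. Appl. Probab., 29 (2019), pp.~3155--3200.
\bibitem{Ball} K.~Ball, \emph{The reverse isoperimetric problem for Gaussian measure}, Discrete Comput. Geom., 10 (1993), pp.~411--420.
\bibitem{BHP} C.~Bayer, F.~A. Harang, and P.~Pigato, \emph{Log-modulated rough stochastic volatility models}, SIAM J. Financial Math., 12 (2021), pp.~1257--1284.
\bibitem{Be} V.~Bentkus, \emph{On the dependence of the Berry-Esseen bound on dimension}, J. Statist. Plann. Inference, 113 (2003), pp.~385--402.
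\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{Bol} E.~Bolthausen, \emph{Exact convergence rates in some martingale central limit theorems}, Ann. Probab., 10 (1982), pp.~672--688.
\bibitem{CvW} S.~Cox and J.~van Winden, \emph{Sharp supremum and H\"older bounds for stochastic integrals indexed by a parameter}, arXiv:2409.13615, 2024.
\bibitem{DH} N.~T. Dung and N.~T. Hang, \emph{Gaussian fluctuations for stochastic Volterra equations with small noise}, arXiv:2511.12023, 2025.
\bibitem{EFGR} O.~El Euch, M.~Fukasawa, J.~Gatheral, and M.~Rosenbaum, \emph{Short-term at-the-money asymptotics under stochastic volatility models}, SIAM J. Financial Math., 10 (2019), pp.~491--511.
\bibitem{ER} O.~El Euch and M.~Rosenbaum, \emph{The characteristic function of rough Heston models}, Math. Finance, 29 (2019), pp.~3--38.
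\bibitem{FGW} M.~Friesen, S.~Gerhold, and K.~Wiedermann, \emph{Small-time central limit theorems for stochastic Volterra integral equations and their Markovian lifts}, arXiv:2412.15971. Numbering refers to the version of December 2024.
\bibitem{FGW2} M.~Friesen, S.~Gerhold, and K.~Wiedermann, \emph{Stochastic Volterra equations: failure of the time-homogeneous Markov property}, arXiv:2510.22416, 2025.
\bibitem{GKPS} S.~Gerhold, M.~Kleinert, P.~Porkert, and M.~Shkolnikov, \emph{Small time central limit theorems for semimartingales with applications}, Stochastics, 87 (2015), pp.~723--746.
\bibitem{Go} F.~G\"otze, \emph{On the rate of convergence in the multivariate CLT}, Ann. Probab., 19 (1991), pp.~724--739.
\bibitem{JOPZ} A.~Jacquier, M.~Oumgari, D.~Pirjol, and L.~Zhu, \emph{Large deviations for integrated exponentials of Gaussian Volterra processes -- application to variance options}, arXiv:2611.34567, 2026.
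\bibitem{La} J.~Lamperti, \emph{Semi-stable stochastic processes}, Trans. Amer. Math. Soc., 104 (1962), pp.~62--78.
\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{MP} M.~B. Marcus and G.~Pisier, \emph{Random Fourier Series with Applications to Harmonic Analysis}, Princeton University Press, 1981.
\bibitem{PS} D.~J. Pr\"omel and D.~Scheffels, \emph{On the existence of weak solutions to stochastic Volterra equations}, Electron. Commun. Probab., 28 (2023).
\bibitem{Tal} M.~Talagrand, \emph{Regularity of Gaussian processes}, Acta Math., 159 (1987), pp.~99--149.
\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.
\end{thebibliography}
\end{footnotesize}

\end{document}
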